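\documentclass[12pt,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Relativistic Virial Theorem, Limiting Redshift, and the Black Hole Limit of Rotating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting compactness of a static sphere is a special case of a virial inequality that holds for stationary axisymmetric bodies in circular motion with non-negative pressure, whatever their shape, equation of state and rotation law: \emph{the mean of $\ln(1+Z)$ exceeds the mean of $\ln(1+2v^2)$ by at most $3\theta/[2(1-\theta)]$.} Here $Z$ is the gravitational redshift, $v^2$ is the ratio of the trace of the stress to the energy density, and $\theta$ is the fraction of the mass due to frame dragging. We determine all cases of equality and show that the coefficient $3/2$ is optimal. The theorem gives a Buchdahl bound for rotating bodies, which reduces to the sharp value $M/R=4/9$ for a static sphere with $v^2\le1$. It also shows, with an explicit rate, that bodies obeying the dominant energy condition can reach infinite redshift only by approaching the mass formula of an extremal black hole.
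\end{abstract}
\maketitle

\section{Introduction}

How deep a potential well can a body in equilibrium make for itself, and how much deeper if it rotates? For a static fluid sphere whose density does not increase outward, Buchdahl \cite{Buc59} found $M/R\le4/9$, which is a surface redshift of at most $2$. Andr\'easson \cite{And08} dropped isotropy and monotonicity. He proved the sharp bound $2m/r\le1-(1+2k)^{-2}$ for static spheres with $\rho\ge0$, $p_r\ge0$ and $p_r+2p_t\le k\rho$; see also \cite{KS08}.

Dadhich \cite{Dad25} has proposed to read Buchdahl's limit as a relativistic virial theorem. He takes the gravitational energy $E_g$ of a sphere to be its Brown--York energy \cite{BY93} less its mass. Then $E_g=M/2$ at $M/R=4/9$ and $E_g=M$ at the horizon, and he argues that these two states are the virial equilibria. The relation $E_g=M/2$ is there a postulate of energy balance, and it is tied to the Schwarzschild exterior. Rotating Buchdahl stars have been treated by using the Kerr metric as an approximation \cite{SD22}.

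Rotation, however, changes the problem. Rotating discs reach arbitrarily large redshift \cite{BW71,NM95}, and the same is seen numerically for fluid rings \cite{AKM03}. Collisionless tori are found numerically beyond Buchdahl's limit \cite{AAL19,AA23}. A bound for rotating bodies must therefore contain a measure of rotation, return the static limit when that measure vanishes, and give way at the extremal black hole. We know of no such bound in the literature.

We shall derive one from the Einstein equations. It reads
\begin{equation}\label{main}
\av{\ln(1+Z)}\;\le\;\av{\ln(1+2v^2)}+\frac32\,\frac{\theta}{1-\theta},
\qquad \theta=\frac2M\int\omega\,dJ .
\end{equation}
The brackets denote an average over the matter, weighted by active gravitational mass, and $\omega$ is the angular velocity of frame dragging. For a gas of free particles, $v^2$ is the energy-weighted mean square speed. For a uniformly rotating fluid, $\theta\le2\Omega J/M$. The inequality says something new even for static spheres, since it controls the redshift through the interior, and does so by the mean of the stress rather than by its maximum.

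We prove the theorem in the next section. We then show that it is sharp and draw out the limits on redshift and compactness, and we close with a discussion. We set $G=c=1$.

\section{Gravitational Energy and Relativistic Virial Theorem}

We work in the usual setting for rotating stars \cite{BW71,BGSM93,Gou10}. The spacetime is $\mathbb R\times\mathbb R^3$. It is stationary, axisymmetric and free of meridional circulation, with metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\frac{\varpi^2B^2}{N^2}(d\varphi-\omega\,dt)^2+\frac{e^{2\zeta}}{N^2}(d\varpi^2+dz^2).
\end{equation}
Here $(\varpi,\varphi,z)$ are cylindrical coordinates on $\mathbb R^3$. The functions $N>0$, $B>0$, $\omega$ and $\zeta$ are axisymmetric and $C^1$ on $\mathbb R^3$, with locally bounded second derivatives. Thus the density may jump at the surface, and ergoregions are allowed. We write
\[
\nu=\ln N,\qquad \beta=\ln B,\qquad A=e^{\zeta}/N .
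\]
Regularity of the axis means $\zeta=\beta$ at $\varpi=0$. Asymptotic flatness means that, with $r^2=\varpi^2+z^2$,
\begin{equation}\label{fall}
\nu=-M/r+O(r^{-2}),\qquad \beta,\ \zeta=O(r^{-2}),\qquad\omega=O(r^{-3}),
\end{equation}
and that these expansions may be differentiated once. The symbols $\nabla$, $\Delta$ and $d^3x$ refer to the flat metric of $\mathbb R^3$. The proper volume is $dV=A^2BN^{-1}d^3x$.

The observers of zero angular momentum measure an energy density $\rho$, an angular momentum $dJ=j\,dV$ and a stress $S^a{}_b$. Let $S$ be the trace of the stress, and let $P=S^\varpi{}_\varpi+S^z{}_z$ be its meridional part. The only assumptions on the matter are
\begin{equation}\label{hyp}
\rho\ge0,\quad\rho\not\equiv0,\qquad S\ge0,\qquad P\ge0,\qquad \rho>0\ \text{ wherever }\ S>0 .
\end{equation}
They hold for fluids with positive density and non-negative pressure, and for collisionless matter. Where $\rho>0$ we put
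\begin{equation}
v^2=\frac S\rho,\qquad w=\frac{S}{\rho+S}\in[0,1),\qquad\text{so that}\quad 2\artanh w=\ln(1+2v^2).
\end{equation}
The condition $v^2\le1$ says that the trace of the stress-energy tensor is non-positive, as it is for collisionless matter. The dominant energy condition implies $v^2\le3$. A photon of zero angular momentum emitted by one of these observers arrives at infinity with redshift $Z=1/N-1$.

We need four of the Einstein equations \cite{BGSM93,Gou10}:\footnote{The function called $B$ in these references is our $B/N$.}
\begin{align}
\nabla\!\cdot(B\nabla\nu)&=4\pi BA^2(\rho+S)+B\kappa,
\qquad \kappa:=\frac{\varpi^2B^2}{2N^4}|\nabla\omega|^2,\label{Enu}\\
\nabla\!\cdot(\varpi^2B^3N^{-4}\nabla\omega)&=-16\pi A^2BN^{-1}j,\label{Eom}\\
\Delta B+\varpi^{-1}\partial_\varpi B&=8\pi BA^2P,\label{EB}\\
\Delta\zeta-\varpi^{-1}\partial_\varpi\zeta&=8\pi A^2(S-P)+\tfrac32\kappa-|\nabla\nu|^2 .\label{Ezeta}
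\end{align}

\emph{Mass and gravitational energy.} By (\ref{Enu}) and (\ref{fall}), the measure $d\mu=(4\pi)^{-1}\nabla\!\cdot(B\nabla\nu)\,d^3x$ has total mass $M$. It is the sum of two non-negative parts, one from the matter and one from the dragging,
\begin{equation}
d\mu_m=N(\rho+S)\,dV,\qquad d\mu_d=\frac{B\kappa}{4\pi}\,d^3x .
\end{equation}
Multiplying (\ref{Eom}) by $\omega$ and integrating by parts gives
\begin{equation}\label{theta}
\int d\mu_d=2\int\omega\,dJ=\theta M,\qquad \int d\mu_m=(1-\theta)M .
\end{equation}
Hence $M>0$ and $0\le\theta<1$. The average in (\ref{main}) is $\av F=\int F\,d\mu_m\big/\!\int d\mu_m$.

If $f$ is locally Lipschitz and vanishes at infinity, with $\nabla f=O(r^{-2})$, another integration by parts gives
\begin{equation}\label{parts}
\int f\,d\mu=-\frac1{4\pi}\int B\,\nabla f\cdot\nabla\nu\,d^3x .
\end{equation}
The choice $f=-\nu$ shows that the integrated logarithmic redshift is a field energy:
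\begin{equation}\label{W}
\mathcal W:=\frac1{8\pi}\int N g^2\,dV=\frac1{8\pi}\int B|\nabla\nu|^2d^3x=\frac12\int\ln(1+Z)\,d\mu .
\end{equation}
Here $g=|\nabla\nu|/A$ is the acceleration of our observers. In the Newtonian limit $-\mathcal W$ is the potential energy.

The maximum principle supplies two signs. From (\ref{Enu}), $\nu<0$ everywhere. The operator in (\ref{EB}) is the flat Laplacian of $\mathbb R^4=\mathbb R^3\times\mathbb R$ on functions invariant under rotations of the first factor. Since $P\ge0$ and $B\to1$ at infinity, either $B<1$ everywhere or $B\equiv1$. We may therefore define
\begin{equation}
q=\sqrt{1-B}\in[0,1).
\end{equation}

\emph{The virial identity.} Divide (\ref{EB}) by $B$ and add (\ref{Ezeta}). This gives
\begin{equation}\label{sum}
\Delta(\zeta+\beta)+\frac{\partial_\varpi(\beta-\zeta)}{\varpi}+|\nabla\beta|^2+|\nabla\nu|^2=8\pi A^2S+\tfrac32\kappa .
\end{equation}
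Integrate over a ball of radius $r$. The first term contributes $O(1/r)$, by (\ref{fall}). In the second, $d^3x=2\pi\varpi\,d\varpi\,dz$ and the $\varpi$ integration is immediate. The axis contributes nothing because $\zeta=\beta$ there, and the sphere contributes $O(1/r)$. Letting $r\to\infty$, we obtain
\begin{equation}\label{vir}
\frac1{4\pi}\int\big(|\nabla\nu|^2+|\nabla\beta|^2\big)d^3x=\int\frac{2w}{B}\,d\mu_m+\int\frac{3}{2B}\,d\mu_d .
\end{equation}
Note that the dragging enters as matter with $w=3/4$, that is, with $v^2=3$.

By itself (\ref{vir}) gives no bound, because $1/B$ can be large. We remove this weight by subtracting (\ref{parts}):
\begin{equation}\label{master}
\int\Big(\frac{2w}B-f\Big)d\mu_m+\int\Big(\frac3{2B}-f\Big)d\mu_d=\frac1{4\pi}\int Q[f]\,d^3x,
\end{equation}
where $Q[f]=|\nabla\nu|^2+|\nabla\beta|^2+B\nabla f\cdot\nabla\nu$. We now look for an $f$ that is as large as possible while keeping $Q[f]\ge0$.

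\emph{The multiplier.} Consider
\begin{equation}
f_0=\frac{2q}{1-q^2}-2\artanh q-\nu,\qquad f_1=\frac32\,\frac{1-B}{B}.
\end{equation}
The first two terms of $f_0$, taken together as a function of $B$, have derivative $-2q/B^2$, which is continuous up to $B=1$. So $f_0$ and $f_1$ are $C^1$, they vanish at infinity, and
\[
B\nabla f_0=-2q\nabla\beta-B\nabla\nu,\qquad B\nabla f_1=-\tfrac32\nabla\beta .
\]
Since $1-B=q^2$, it follows that
\begin{equation}\label{squares}
Q[f_0]=|\nabla\beta-q\nabla\nu|^2,\qquad Q[f_1]=\big|\nabla\beta-\tfrac34\nabla\nu\big|^2+\tfrac7{16}|\nabla\nu|^2 .
\end{equation}
We take $f=\max(f_0,f_1)$. This function is locally Lipschitz. Almost everywhere, its gradient is $\nabla f_0$ on $\{f_0\ge f_1\}$ and $\nabla f_1$ on $\{f_1>f_0\}$. Thus (\ref{master}) applies, and its right side is non-negative.

To estimate the left side, write
\begin{equation}\label{H}
\frac{2w}B-f_0=\nu+H_w(q),\qquad H_w(q)=\frac{2(w-q)}{1-q^2}+2\artanh q .
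\end{equation}
Differentiation gives
\begin{equation}\label{Hq}
\frac{\partial H_w}{\partial q}=\frac{4q\,(w-q)}{(1-q^2)^2}.
\end{equation}
So on $[0,1)$ the function $H_w$ has its unique maximum at $q=w$, where it equals $2\artanh w$. In the matter we therefore have
\begin{equation}\label{ptm}
\frac{2w}B-f\;\le\;\nu+\ln(1+2v^2).
\end{equation}
For the dragging we use $f\ge f_0$, with $2\artanh\frac34=\ln7$, and also $f\ge f_1$. These give
\begin{equation}\label{ptd}
\frac3{2B}-f\;\le\;\min\Big\{\nu+\ln7,\ \frac32\Big\}.
\end{equation}
The function $B$ no longer appears on the right of either estimate. Inserting (\ref{ptm}) and (\ref{ptd}) in (\ref{master}) proves the inequality in the following statement.

\medskip
\noindent\textbf{Relativistic Virial Theorem.} \emph{Every spacetime (\ref{metric}), (\ref{fall}) whose matter obeys (\ref{hyp}) satisfies
\begin{equation}\label{thm}
\int\ln\frac{1+Z}{1+2v^2}\,d\mu_m\;\le\;\int\min\Big\{\frac32,\ \ln\frac7{1+Z}\Big\}\,d\mu_d ,
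\end{equation}
and hence (\ref{main}). Equality holds in either if and only if the metric has the static, conformally flat form
\begin{equation}\label{U}
ds^2=-\Big(\frac{1-U}{1+U}\Big)^2dt^2+(1+U)^4\,(d\varpi^2+\varpi^2d\varphi^2+dz^2).
\end{equation}
In that case $Z=2v^2$ at every point of the matter.}
\medskip

Inequality (\ref{main}) follows on bounding the right side of (\ref{thm}) by $\frac32\theta M$ and dividing by $(1-\theta)M$. Equality in (\ref{main}) thus forces equality in (\ref{thm}). It remains to identify the cases of equality.

Suppose first that the metric is (\ref{U}). Then $\omega=0$, $B=1-U^2$, $\zeta=\beta$, $\nu=-2\artanh U$ and $q=U$. Direct differentiation gives
\begin{equation}\label{Uid}
\nabla\!\cdot(B\nabla\nu)=-2\Delta U,\qquad 2\Delta\beta+|\nabla\beta|^2+|\nabla\nu|^2=-\frac{4U\Delta U}{B}.
\end{equation}
By (\ref{Enu}) and (\ref{sum}), these expressions equal $4\pi BA^2(\rho+S)$ and $8\pi A^2S$ respectively. So $w=U$ in the matter, which is $1+2v^2=1/N$, and equality holds in both (\ref{thm}) and (\ref{main}).

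Conversely, suppose that equality holds in (\ref{thm}). Then $Q[f]=0$ almost everywhere, and (\ref{ptm}) and (\ref{ptd}) are equalities almost everywhere for $\mu_m$ and $\mu_d$ respectively. In particular $w=q$ in the matter. The vanishing of either expression in (\ref{squares}) implies $\nabla\beta=q\nabla\nu$, so this relation holds everywhere by continuity.

If $B\equiv1$, then $w=q=0$ and $f=-\nu$. The left side of (\ref{ptd}) is $\nu+\frac32$, which is strictly less than the right side, so $\mu_d=0$. Now (\ref{vir}) gives $\nabla\nu=0$, contradicting $M>0$.

Hence $q>0$ everywhere, and $\nabla\beta=q\nabla\nu$ integrates to $\nu=-2\artanh q$. Then $f_0=2q/B>f_1$, so the left side of (\ref{ptd}) is less than $\frac32$. Equality in (\ref{ptd}) thus requires $q=3/4$, that is $N=1/7$, on the open set where $\kappa>0$. But (\ref{Enu}) forces $\kappa=0$ on any open set where $N$ is constant. Therefore $\kappa\equiv0$, and $\omega\equiv0$ by (\ref{fall}).

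Finally, (\ref{Uid}) holds with $U=q$. Together with $w=q$ and (\ref{Enu}), it reduces (\ref{sum}) to $(\partial_\varpi^2+\partial_z^2)(\zeta-\beta)=0$. Since $\zeta-\beta$ vanishes on the axis and at infinity, $\zeta=\beta$. The metric is (\ref{U}), and the proof is complete.

Let us record what we owe to earlier work. Exact virial identities for rotating stars are due to Bonazzola \cite{Bon73} and to Gourgoulhon and Bonazzola \cite{GB94,BG94}, and they serve mainly as checks on numerical models. Identity (\ref{vir}) belongs to this family, and the integration behind it is that of Brill's positive mass argument \cite{Bri59}. Completing a square that vanishes on the Schwarzschild metric is an idea familiar from static uniqueness proofs \cite{BM87}. The metric (\ref{U}), for a particular $U$, is Buchdahl's relativistic polytrope \cite{Buc64}. Virial inequalities of a different kind, for spherical collisionless matter, are in \cite{CCSS09}. What we add is the multiplier $f$, which turns an identity into a bound involving only the redshift, the stress and the dragging.

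\section{Limiting Redshift and Compactness}

\emph{The theorem is sharp.} Let $U$ be the positive Newtonian potential of any smooth, spherical, non-negative density of compact support and total mass $M/2$, with $U<1$. Define the matter by the Einstein equations for (\ref{U}). Outside the support, $U=M/2r$ and the metric is Schwarzschild. By (\ref{Uid}), $\rho$ and $S$ are positive where $\Delta U<0$ and vanish elsewhere. Equation (\ref{EB}) gives
\[
8\pi BA^2P=-2U\Delta U-\frac2r\,U'\,(rU)' .
\]
Here $U'\le0$. Also $(rU)'\ge0$, because $(rU)''=r\Delta U\le0$ and $(rU)'=0$ outside the body. So $P\ge0$ and (\ref{hyp}) holds. Equality is therefore attained by an infinite-dimensional family of smooth bodies. If the density is concentrated in a thin shell, then $U$ is nearly constant on the matter, and $v^2=U/(1-U)$ can be given any positive value.

To test the rotational term, take one of these bodies and keep $N$, $B$ and $\zeta$. Put $\omega=\lambda\omega_1$, where $\omega_1\not\equiv0$ is smooth, axisymmetric and compactly supported in $\{\Delta U<0\}$, and again define the matter by the Einstein equations. The exterior and $P$ are unchanged. By (\ref{Enu}) and (\ref{sum}), $\rho$ and $S$ change by $O(\lambda^2)$, and only on the support of $\omega_1$. So (\ref{hyp}) persists for small $\lambda$, and $w=U+O(\lambda^2)$. By (\ref{Hq}), $H_w(U)=\ln(1+2v^2)+O(\lambda^4)$. Since $Q[f_0]$ is still zero, (\ref{master}) with $f=f_0$ yields
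\begin{equation}
\int\ln\frac{1+Z}{1+2v^2}\,d\mu_m=\int\frac{\frac32-2U}{1-U^2}\,d\mu_d+O(\lambda^4),
\end{equation}
while the total mass of $\mu_d$ is a positive multiple of $\lambda^2$. Taking $U$ small shows that $3/2$ cannot be lowered in (\ref{main}) or (\ref{thm}). Taking $\omega_1$ supported near a sphere on which $U=3/4$, so that $1+Z=7$, shows that the $7$ in (\ref{thm}) cannot be lowered either.

\emph{Buchdahl bound with rotation.} Define the mean redshift by $\ln(1+\bar Z)=\av{\ln(1+Z)}$. By (\ref{main}) and the concavity of the logarithm,
\begin{equation}\label{buch}
1+\bar Z\;\le\;\big(1+2\av{v^2}\big)\exp\Big(\frac{3\theta}{2(1-\theta)}\Big).
\end{equation}
The prefactor is at most $3$ for collisionless matter, and at most $7$ under the dominant energy condition. Since $\bar Z$ is no smaller than the least redshift in the body, the latter is bounded as well.

For a perfect fluid, $\theta$ is bounded by a familiar quantity. Let $\epsilon$ and $p$ be the proper energy density and pressure, $\Omega$ the angular velocity, and $\gamma$ the Lorentz factor relative to our observers. With $X=(\epsilon+p)(\gamma^2-1)\ge0$, we have
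\begin{equation}\label{fluid}
\rho=\epsilon+X,\qquad S=3p+X,\qquad(\Omega-\omega)\,j=NX .
\end{equation}
Hence $\theta\le4T/M$ for any rotation law, where $T=\frac12\int\Omega\,dJ$ is the rotational kinetic energy. So (\ref{buch}) holds with $4T/M$ in place of $\theta$ whenever $4T<M$. For example, $\epsilon\ge3p$ and $4T\le M/10$ imply $1+\bar Z\le3e^{1/6}$.

\emph{Compactness.} For a static sphere of area radius $R$, the maximum principle gives $Z\ge Z_R$ inside, where $1+Z_R=(1-2M/R)^{-1/2}$. The gravitational energy of \cite{Dad25} is $E_g=R-\sqrt{R^2-2MR}-M=MZ_R/(2+Z_R)$. Therefore
\begin{equation}\label{sph}
\frac{2M}R\le1-\frac1{\big(1+2\av{v^2}\big)^2},\qquad \frac{E_g}{M}\le\frac{\av{v^2}}{1+\av{v^2}} ,
\end{equation}
and the thin shells above come arbitrarily close to equality. The first bound has the form of Andr\'easson's, with the mean of $v^2$ in place of its supremum $k$. His holds at every radius and assumes $p_r\ge0$. Ours holds at the surface and assumes $p_r+p_t\ge0$ and $p_r+2p_t\ge0$.

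For a bounded body of general shape we measure size by capacity, in line with the electrostatic analogy drawn in \cite{And08}. Let $D$ be the covariant derivative on a slice of constant $t$. Let $C$ be the infimum of $(4\pi)^{-1}\int|D\phi|^2dV$ over compactly supported Lipschitz functions $\phi$ equal to $1$ on the matter. Let $u$ solve $D^2u=-4\pi N(\rho+S)$ and vanish at infinity. Equation (\ref{Enu}) says that $D^2N\,dV=4\pi\,d\mu$, so $0\le u\le1-N$ by the maximum principle. For any such $\phi$ we have $(1-\theta)M=(4\pi)^{-1}\int D\phi\cdot Du\,dV$. The Cauchy--Schwarz inequality then gives
\[
(1-\theta)^2M^2\le C\int u\,d\mu_m\le C\,(1-\theta)M\av{1-N}.
\]
By Jensen's inequality $\av N\ge1/(1+\bar Z)$, and so (\ref{buch}) gives
\begin{equation}\label{cap}
\frac{(1-\theta)M}{C}\;\le\;1-\frac{1}{1+2\av{v^2}}\exp\Big(-\frac{3\theta}{2(1-\theta)}\Big).
\end{equation}
A static sphere has $M/C=1-\sqrt{1-2M/R}$, and for it (\ref{cap}) is (\ref{sph}).

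\emph{Gravitational energy.} Using the second entry of the minimum in (\ref{thm}), and then (\ref{W}), we find
\begin{equation}
2\mathcal W\le\int\ln(1+2v^2)\,d\mu_m+\theta M\ln7 .
\end{equation}
Thus $\mathcal W\le\frac12M\ln3$ for static bodies with $v^2\le1$, and
\begin{equation}
\mathcal W\le\tfrac12M\ln7\qquad\text{whenever } v^2\le3,
\end{equation}
however fast the body rotates. Thin shells show that both constants are optimal under these conditions. In particular, if $v^2\le3$, the region where $Z\ge Z_*>0$ carries at most the fraction $\ln7/\ln(1+Z_*)$ of the measure $\mu$.

\emph{The black hole limit.} Put $L=\ln\big[(1+\bar Z)/(1+2\av{v^2})\big]$. When $L>0$, inequality (\ref{buch}) can be rearranged as
\begin{equation}\label{ext}
0<M-2\int\omega\,dJ\;\le\;\frac{3M}{3+2L}.
\end{equation}
So along any sequence of equilibria with $\av{v^2}$ bounded and $\bar Z\to\infty$, we have $\theta\to1$. The limiting relation $M=2\int\omega\,dJ$ is Smarr's formula with vanishing surface gravity.

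For a connected, uniformly rotating barotropic fluid with $0\le p\le\epsilon$, this can be put in terms of the constant surface redshift $Z_0$ used in \cite{Mei06}. The first integral of the Euler equation is $hN/\gamma=h_0/(1+Z_0)$, where the specific enthalpy $h$ is no smaller than its surface value $h_0$. Hence $1+Z_0\le\gamma(1+Z)$ throughout the body. By (\ref{theta}) and (\ref{fluid}),
\[
M-2\Omega J=\int a\,d\mu_m,\qquad a=\frac{\epsilon+3p}{\rho+S}\le1 .
\]
Using $\ln\gamma\le(\gamma^2-1)/2$, $p\le\epsilon$, and $d(2\artanh w)/dw\ge2$, we have
\[
a\ln\gamma\le\frac{X}{\rho+S}\le\frac{3\rho-S}{2(\rho+S)}=2\Big(\frac34-w\Big)\le\ln7-\ln(1+2v^2).
\]
Since $Z>0$, the theorem now gives
\[
(M-2\Omega J)\ln(1+Z_0)\le\int\big[\ln(1+Z)+a\ln\gamma\big]d\mu_m\le(1-\theta)M\ln7+\tfrac32\theta M .
\]
As $\frac32<\ln7$, we conclude that
\begin{equation}\label{rigid}
\Big(1-\frac{2\Omega J}{M}\Big)\ln(1+Z_0)\le\ln7 .
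\end{equation}

\section{Discussion}

Inequality (\ref{main}) deserves to be called a virial theorem. At leading order in a weak field, $Z$ is minus the Newtonian potential, and the two sides of (\ref{main}) are twice the two sides of the classical relation $\mathcal W/M=\int S\,dV/M$. In a strong field the relation survives as an inequality, and one that is still attained.

It also shows in what sense the proposal of \cite{Dad25} is correct. The field equations give $E_g/M\le\av{v^2}/(1+\av{v^2})$, and Buchdahl's $E_g=M/2$ is the value of this bound at $v=1$. The equilibria that saturate the theorem form a continuum, so the theorem does not single out two states. The speed $v^2=8/9$ suggested in \cite{Dad25} is not enough if it is read as the locally measured speed, for it allows only $E_g\le8M/17$ and $2M/R\le544/625$. The other value, $E_g=M$, would need $\av{v^2}\to\infty$, and the dominant energy condition stops a static sphere at $E_g=3M/4$.

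The way to a horizon through equilibria is opened by rotation. Meinel \cite{Mei06} showed that, for uniformly rotating cold fluids of finite baryonic mass, infinite surface redshift is equivalent to $M=2\Omega J$. His formula gives a faster rate than (\ref{rigid}) when the ratio of baryonic mass to $M$ is known to be bounded, whereas (\ref{rigid}) needs no such knowledge. Lemos and Zaslavskii \cite{LZ09} assumed the form of the metric near a limiting horizon and found that a non-extremal limit requires infinite surface stresses. Inequality (\ref{ext}) assumes no limiting geometry, no conserved particle number and no rotation law, and it applies to each member of a sequence. It also says how large the stresses must be. If $\theta$ stays away from $1$, then $\av{v^2}$ has to grow at least in proportion to $\bar Z$.

Some questions remain open. Our sharpness examples have a general anisotropic stress, so a particular equation of state may obey a stronger bound. The coefficient $3/2$ is optimal, but we have not shown that the exponential growth in (\ref{buch}) is attained as $\theta\to1$. Nor do we prove that the exterior tends to extreme Kerr in that limit. Finally, the theorem concerns equilibria. It decides neither the stability of the Buchdahl star, which is discussed in \cite{CSD26}, nor cosmic censorship. What it gives is a condition that every regular end state of collapse of the form (\ref{metric}), with matter obeying (\ref{hyp}), has to meet.

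\begin{thebibliography}{99}
\bibitem{Buc59} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{And08} H. Andr\'easson, J. Differential Equations \textbf{245}, 2243 (2008), arXiv:gr-qc/0702137.
\bibitem{KS08} P. Karageorgis and J. G. Stalker, Class. Quantum Grav. \textbf{25}, 195021 (2008).
\bibitem{Dad25} N. Dadhich, \emph{Relativistic Virial Theorem, Limiting Compactness, and the end state of gravitational collapse}, arXiv:2504.00064.
\bibitem{BY93} J. D. Brown and J. W. York, Phys. Rev. D \textbf{47}, 1407 (1993).
\bibitem{SD22} S. Shaymatov and N. Dadhich, \emph{Like black holes, Buchdahl stars cannot be extremalized}, arXiv:2209.02560.
\bibitem{BW71} J. M. Bardeen and R. V. Wagoner, Astrophys. J. \textbf{167}, 359 (1971).
\bibitem{NM95} G. Neugebauer and R. Meinel, Phys. Rev. Lett. \textbf{75}, 3046 (1995).
\bibitem{AKM03} M. Ansorg, A. Kleinw\"achter and R. Meinel, Astrophys. J. Lett. \textbf{582}, L87 (2003).
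\bibitem{AAL19} E. Ames, H. Andr\'easson and A. Logg, Phys. Rev. D \textbf{99}, 024012 (2019).
\bibitem{AA23} E. Ames and H. Andr\'easson, \emph{Stationary solutions of the axially symmetric Einstein--Vlasov system: present status and open problems}, arXiv:2310.00776.
\bibitem{BGSM93} S. Bonazzola, E. Gourgoulhon, M. Salgado and J.-A. Marck, Astron. Astrophys. \textbf{278}, 421 (1993).
\bibitem{Gou10} E. Gourgoulhon, \emph{An introduction to the theory of rotating relativistic stars}, arXiv:1003.5015.
\bibitem{Bon73} S. Bonazzola, Astrophys. J. \textbf{182}, 335 (1973).
\bibitem{GB94} E. Gourgoulhon and S. Bonazzola, Class. Quantum Grav. \textbf{11}, 443 (1994).
\bibitem{BG94} S. Bonazzola and E. Gourgoulhon, Class. Quantum Grav. \textbf{11}, 1775 (1994).
\bibitem{Bri59} D. R. Brill, Ann. Phys. (N.Y.) \textbf{7}, 466 (1959).
\bibitem{BM87} G. L. Bunting and A. K. M. Masood-ul-Alam, Gen. Relativ. Gravit. \textbf{19}, 147 (1987).
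\bibitem{Buc64} H. A. Buchdahl, Astrophys. J. \textbf{140}, 1512 (1964).
\bibitem{CCSS09} S. Calogero, J. Calvo, \'O. S\'anchez and J. Soler, \emph{Virial inequalities for steady states in relativistic galactic dynamics}, arXiv:0912.3240.
\bibitem{Mei06} R. Meinel, Class. Quantum Grav. \textbf{23}, 1359 (2006), arXiv:gr-qc/0506130.
\bibitem{LZ09} J. P. S. Lemos and O. B. Zaslavskii, \emph{The angular momentum and mass formulas for rotating stationary quasi-black holes}, arXiv:0901.3860.
\bibitem{CSD26} S. Chakrabarti, C. Singha and N. Dadhich, \emph{On the stability of the objects of limiting compactness: Black hole and Buchdahl star}, arXiv:2601.19476.
\end{thebibliography}

\end{document}
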